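\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bO}{\mathbf O}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bN}{\mathbf N}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}

\begin{document}

\title[Gradient estimates for the fractional $p$-Laplace system]
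{Gradient estimates for the fractional\\ $p$-Laplace system with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vector-valued solutions to $(-\Delta_p)^su=\mu$, where $\mu$ is an $\R^N$-valued measure. For all $p>1$ and $s\in\big(\frac{p-1}{p},1\big)$ we construct solutions and establish the optimal gradient regularity
\[
 \nabla u\in L^{\frac{n(p-1)}{n-sp+p-1},\infty}_{\loc}.
\]
This follows from a local Calder\'on \& Zygmund estimate in terms of a fractional maximal function of $\mu$, valid below an explicit exponent $q_*>p$. Below that exponent, the estimate also yields the sharp integrability of $\nabla u$ for data in $L^r$, $r>1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $N\ge1$, and let $\Omega\subset\R^n$ be open and bounded. The subject of this paper is the system
\begin{equation}\label{eq:sys}
 (-\Delta_p)^su=\mu\quad\text{in }\Omega
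\end{equation}
for maps $u\colon\R^n\to\R^N$. Here $\mu$ is an $\R^N$-valued Radon measure and
\[
 (-\Delta_p)^su(x):=2\,\mathrm{p.v.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\d y .
\]
The norm is the Euclidean one, so the components are coupled unless $p=2$. We assume throughout that
\begin{equation}\label{eq:range}
 p\in(1,\infty),\qquad s\in\big(\tfrac{p-1}{p},1\big),\qquad\text{and set}\quad \beta:=sp-p+1\in(0,1).
\end{equation}
For the classical $p$-Laplace system, Dolzmann, Hungerb\"uhler \& M\"uller \cite{DHM1,DHM2} showed that measure data problems can be solved, with a gradient in the optimal Marcinkiewicz space. The fractional counterpart has been open, and our main result provides it. Solutions obtained as limits of approximations (SOLA) are defined in \S~\ref{S:not}, and the excess $E(\cdot)$, which includes the nonlocal tail, in \eqref{def:E}.

\begin{theorem}\label{thm:main}
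Assume \eqref{eq:range} and let $q_1:=\frac{n(p-1)}{n-\beta}$.
\begin{enumerate}
\item[(i)] If $|\mu|(\Omega)<\infty$, then \eqref{eq:sys} has a SOLA that vanishes outside $\Omega$. Every SOLA solves \eqref{eq:sys} in the sense of distributions.
\item[(ii)] Every SOLA $u$ is approximately differentiable a.e.\ in $\Omega$, and
\[
 \nabla u\in L^{q_1,\infty}_{\loc}\big(\Omega,\R^{N\times n}\big).
\]
Moreover, there is $c=c(n,N,p,s)$ such that for all $B_{2R}\equiv B_{2R}(x_o)\Subset\Omega$,
\[
 \|\nabla u\|_{L^{q_1,\infty}(B_R)}\le c\,|\mu|(B_{2R})^{\frac1{p-1}}+c\,R^{\frac n{q_1}-1}E(u;B_{2R}).
\]
If $q_1>1$, in particular if $p\ge2$, then $u\in W^{1,q}_{\loc}(\Omega,\R^N)$ for all $q\in[1,q_1)$.
\end{enumerate}
\end{theorem}

The space $L^{q_1,\infty}$ cannot be replaced by $L^{q_1}$; see Remark~\ref{rem:opt}. Part (ii) is a special case of an estimate of Calder\'on \& Zygmund type. To state it, we define for $p\ne2$
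\begin{equation}\label{def:q*}
 m_*:=\frac{2p}{p-2\sqrt{p-1}},\qquad q_*:=\frac{n(p-2+m_*)}{n-\sigma},\qquad
 \sigma:=\begin{cases}sp-p+2,&p>2,\\[2pt] sp\,\frac{p-2+m_*}{m_*},&p<2,\end{cases}
\end{equation}
and $m_*=q_*:=\infty$ for $p=2$. Note that $m_*>2$ and $\sigma<2$. For a ball $B$ we write
\[
 M_{\beta,B}\mu(x):=\sup_{r>0}r^{\beta-n}|\mu|\big(\overline{B_r(x)}\cap B\big).
\]

\begin{theorem}\label{thm:CZ}
Assume \eqref{eq:range}, and let $q\in(0,q_*)$ and $\tau\in(0,\infty]$. There is $c=c(n,N,p,s,q,\tau)$ such that every SOLA $u$ to \eqref{eq:sys} satisfies, for all $B_{2R}\Subset\Omega$,
\[
 \|\nabla u\|_{L^{q,\tau}(B_R)}\le c\,\Big\|\big(M_{\beta,B_{2R}}\mu\big)^{\frac1{p-1}}\Big\|_{L^{q,\tau}(B_{2R})}+c\,R^{\frac nq-1}E(u;B_{2R}).
\]
If $q>1$ and the right-hand side is finite, then $u\in W^{1,1}(B_R,\R^N)$ and $\nabla u$ is the weak gradient.
\end{theorem}

\begin{corollary}\label{cor:Lr}
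Let $1<r<\frac n\beta$ be such that $q:=\frac{nr(p-1)}{n-r\beta}<q_*$. If $u$ is a weak solution or a SOLA with $\mu=f\in L^r_{\loc}(\Omega,\R^N)$, then for all $B_{2R}\Subset\Omega$, with $c=c(n,N,p,s,r)$,
\[
 \|\nabla u\|_{L^q(B_R)}\le c\,\|f\|_{L^r(B_{2R})}^{\frac1{p-1}}+c\,R^{\frac nq-1}E(u;B_{2R}).
\]
\end{corollary}

\begin{remark}
The exponent $q$ in Corollary~\ref{cor:Lr} is the one shown to be optimal for scalar equations in \cite[\S~1.2]{BDLM2}. We do not know whether the restriction $q<q_*$ can be removed when $N\ge2$ and $p\neq2$. It does not affect Theorem~\ref{thm:main}, because $q_*>\max\{p,q_1\}$. Moreover, $q_*\to\infty$ as $p\to2$, and $q_*>34$ for $p\in[\frac32,3]$ in every dimension. The restriction enters only through Proposition~\ref{prop:hom}, so any better gradient integrability estimate for the homogeneous system would raise $q_*$ accordingly.\hfill$\Box$
\end{remark}

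\subsection{Background on local problems with measure data}
For scalar equations of $p$-Laplace type, the theory goes back to Boccardo \& Gallou\"et \cite{BG}. Mingione \cite{Min07,Min10} proved fractional differentiability of the gradient and level set estimates involving fractional maximal functions. These arguments compare the solution $u$ with a $p$-harmonic function $v$ by testing with a truncation of $u-v$. For systems, this test function destroys the monotonicity of the operator. Existence and optimal integrability were nevertheless obtained in \cite{DHM1,DHM2}. Kuusi \& Mingione \cite{KM} later proved potential estimates, based on a $p$-harmonic approximation lemma obtained by compactness and on Uhlenbeck's theorem \cite{Uhl}.

\subsection{Gradient regularity for fractional equations and systems}
In the scalar case, higher Sobolev regularity was developed in \cite{BL,BLS,BDLMS1,BDLMS2,DKLN}, and Lipschitz and $C^{1,\alpha}$ estimates in \cite{BT,GJS,Zh}, for various ranges of $s$ and $p$. Measure data were treated below the gradient level by Kuusi, Mingione \& Sire \cite{KMS} and by Diening \& Nowak \cite{DN}. B\"ogelein, Duzaar, Liao \& Moring proved Calder\'on \& Zygmund estimates for the gradient in \cite{BDLM}, and their sharp form above the $L^p$-level in \cite{BDLM2}. Recently, Li \& Zhang \cite{LZ} obtained gradient potential estimates for $p>2$, and Sen \& Sk \cite{SS} studied Calder\'on \& Zygmund estimates for $p<2$. We claim no novelty for $N=1$ or $p=2$.

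Much less is available for systems. Behn, Diening, Nowak \& Scharle \cite{BDNS} proved local boundedness for $\mu=0$ and asked whether any higher regularity holds. H\"older estimates for $sp=n$ appear in \cite{KNS}, and partial regularity for systems of quadratic growth in \cite{DMN}. For $N\ge2$ and $p\ne2$, we know of no earlier result on measure data, nor on the existence of $\nabla u$, even for $\mu=0$. Uhlenbeck's argument offers no guidance here. Indeed, the energy density that arises as $s\uparrow1$ is $\fint_{\mathbb S^{n-1}}|\nabla u\,\omega|^p\d\omega$, and this is not a function of $|\nabla u|$.

\subsection{On the method of proof}
The guiding idea is taken from \cite{BDLM}. One compares $u$ with a solution $v$ of the homogeneous problem only at order zero, and lifts the comparison to the gradient level by interpolating with a higher differentiability estimate. A stopping time argument then needs only a finite integrability exponent for $\nabla v$. This suits \eqref{eq:sys}, for which neither a Lipschitz estimate nor an energy comparison is available.

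However, the three inputs of this scheme are all missing for systems, and we have to supply them.

The first and main one is a harmonic approximation lemma with a \emph{power rate} in the mass of $\mu$; see Proposition~\ref{prop:zero}. We truncate $u$ at a height that is a small negative power of the mass, solve the Dirichlet problem for the truncated map, and test with $u-v$ multiplied by a cut-off in the target. Such cut-offs are familiar from \cite{DHM1,KM}. A lemma obtained by compactness would carry no rate and would not suffice for us.

The second is the gradient estimate for $v$ in Proposition~\ref{prop:hom}. It follows the finite difference method of \cite{BL,BLS,BDLMS1,BDLMS2}. The scalar sign condition is replaced by an angle condition of Cordes type, in the spirit of \cite{Kos,KrMe}.

The third is the higher differentiability of $u$ itself in Proposition~\ref{prop:diff}. It is derived from the first two by comparison on an intermediate scale, a device from \cite{KrMi,Min07} that was used for nonlocal equations in \cite{DKLN,BDLM2}.

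To cover all $p>1$ at once, we measure gradients by a maximal function of Calder\'on type built on $L^{p-1}$; compare \cite{DN}. The final level set argument descends from \cite{CP,AM,Min10,BDLM}.

\subsection{Plan of the paper}
Notation and auxiliary results are collected in \S~\ref{S:prelim}. Energy estimates and the proof of Theorem~\ref{thm:main}\,(i) occupy \S~\ref{S:energy}. The homogeneous system is studied in \S~\ref{S:hom}, and the comparison estimates are derived in \S~\ref{S:comp}. The gradient estimates are proved in \S~\ref{S:proof}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and notion of solution}\label{S:not}
Constants $c$ may depend on $n,N,p,s$, and further dependencies are indicated where they occur. Balls without a specified center are centered at the origin. We usually omit the target space from the notation. For $m>1$ and $a\in\R^N$ let $J_m(a):=|a|^{m-2}a$, and let $J:=J_p$. In double integrals we write
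\[
 \delta w:=w(x)-w(y),\qquad \mathrm d\nu:=\frac{\mathrm dx\,\mathrm dy}{|x-y|^{n+sp}}.
\]
The space $L^{p-1}_{sp}(\R^n)$ consists of the measurable maps $w$ with
\[
 \|w\|_*:=\bigg[\int_{\R^n}\frac{|w|^{p-1}}{(1+|y|)^{n+sp}}\d y\bigg]^{\frac1{p-1}}<\infty .
\]
For such maps, the excess is
\begin{equation}\label{def:E}
 E\big(w;B_r(x)\big):=\inf_{a\in\R^N}\bigg[r^{sp}\int_{\R^n}\frac{|w(y)-a|^{p-1}}{(r+|y-x|)^{n+sp}}\d y\bigg]^{\frac1{p-1}}.
\end{equation}
For a bounded open set $U$, we denote by $X_0(U)$ the space of maps in $W^{s,p}(\R^n,\R^N)$ that vanish a.e.\ outside $U$.

\begin{definition}\label{def:sol}
Let $f\in L^1_{\loc}(\Omega,\R^N)$. A map $u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\R^n)$ is a \textbf{weak solution} with datum $f$ if
\begin{equation}\label{eq:weak}
 \iint_{\R^n\times\R^n}J(\delta u)\cdot\delta\varphi\d\nu=\int_\Omega f\cdot\varphi\d x
\end{equation}
for all bounded $\varphi\in W^{s,p}(\R^n,\R^N)$ with compact support in $\Omega$.

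A map $u\in L^{p-1}_{sp}(\R^n)$ is a \textbf{SOLA} to \eqref{eq:sys} if there are weak solutions $u_j$ with data $f_j$ such that $\|u_j-u\|_*\to0$, $f_j\to\mu$ in the sense of distributions, and
\[
 \limsup_{j\to\infty}\int_B|f_j|\d x\le|\mu|(\overline B)\qquad\text{for every ball }B\Subset\Omega.
\]
\end{definition}

This is a local version of the notion in \cite{KMS}. Every weak solution is a SOLA. If $f=0$, the boundedness of $\varphi$ in \eqref{eq:weak} can be dropped by truncation.

\subsection{Algebraic inequalities}

\begin{lemma}\label{lem:angle}
Let $2\le m<m_*$, and let $a,b,a',b'\in\R^N$ satisfy $a-b=a'-b'=:\zeta\neq0$. Then, with $c=c(p,m)$,
\begin{gather*}
 |J(a)-J(b)|\le c\,(|a|+|b|)^{p-2}|\zeta|,\\
 \big(J(a)-J(b)\big)\cdot\big(J_m(a')-J_m(b')\big)\ge\tfrac1c(|a|+|b|)^{p-2}(|a'|+|b'|)^{m-2}|\zeta|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
For $z\ne0$ we have $DJ(z)=\frac p2|z|^{p-2}\big(I+(1-\frac2p)R_z\big)$, where $R_z=2\frac{z\otimes z}{|z|^2}-I$ is an isometry. Integration along the segment from $b$ to $a$ gives
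\[
 J(a)-J(b)=P(\zeta+e),\qquad P=\tfrac p2\int_0^1|b+t\zeta|^{p-2}\d t,\qquad |e|\le k|\zeta|,\quad k:=\big|1-\tfrac2p\big|.
\]
It is well known that $P$ is comparable to $(|a|+|b|)^{p-2}$; see \cite[Lemma 8.3]{Giu}. This proves the first inequality.

In the same way $J_m(a')-J_m(b')=P'(\zeta+e')$, with $|e'|\le k'|\zeta|$ and $k':=1-\frac2m$. The vectors $\zeta+e$ and $\zeta+e'$ make angles at most $\arcsin k$ and $\arcsin k'$ with $\zeta$. Hence
\[
 (\zeta+e)\cdot(\zeta+e')\ge(1-k)(1-k')\cos(\arcsin k+\arcsin k')\,|\zeta|^2 ,
\]
provided the cosine is positive. This is the case if $k^2+k'^2<1$, which is equivalent to $m<m_*$.
\end{proof}

The choice $m=2$ gives the usual monotonicity of $J$. We also need some facts on radial maps.

\begin{lemma}\label{lem:radial}
Let $a,b\in\R^N$ with $a\ne0$.
\begin{enumerate}
\item[(i)] We have $J(a-b)\cdot\frac a{|a|}\ge-c|b|^{p-1}$. If $|a|\ge2|b|$, then $J(a-b)\cdot\frac a{|a|}\ge\frac1c|a|^{p-1}$.
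\item[(ii)] Let $G\colon[0,\infty)\to[0,\infty)$ be non-decreasing with $G(0)=0$, and let $\Psi(z):=G(|z|)\frac z{|z|}$. If $|a|\ge|b|$, then
\[
 (a-b)\cdot\big(\Psi(a)-\Psi(b)\big)\ge\min\Big\{\frac{G(|a|)-G(|b|)}{|a|-|b|},\frac{G(|a|)}{2|a|}\Big\}|a-b|^2,
\]
where the first entry is omitted if $|a|=|b|$.
\item[(iii)] Let $\phi>0$ be non-increasing with $t\phi(t)$ non-decreasing. If $|a|\ge|b|$, then $\big|\phi(|a|)a-\phi(|b|)b\big|\le2\phi(|a|)|a-b|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the product is non-negative if $|b|\le|a|$, and otherwise $|J(a-b)|\le(2|b|)^{p-1}$. If $|a|\ge2|b|$, then both $(a-b)\cdot\frac a{|a|}$ and $|a-b|$ are comparable to $|a|$.

For (ii), let $\theta$ be the angle between $a$ and $b$. The left-hand side equals
\[
 (|a|-|b|)\big(G(|a|)-G(|b|)\big)+(1-\cos\theta)\big(|a|G(|b|)+|b|G(|a|)\big),
\]
while $|a-b|^2=(|a|-|b|)^2+2|a||b|(1-\cos\theta)$.

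Finally, (iii) follows from $|b|\big(\phi(|b|)-\phi(|a|)\big)\le\phi(|a|)(|a|-|b|)$.
\end{proof}

\subsection{Fractional Sobolev spaces}
Let $\tau_hw:=w(\cdot+h)-w$. The following facts are standard; see \cite[Chapter V]{Stein} and \cite[\S~2]{BL}, or the summary in \cite[\S~2]{BDLM2}.

\begin{lemma}\label{lem:fd}
Let $q\ge1$, $0<\rho'<\rho<r$ and $0<d\le\frac12(r-\rho)$.
\begin{enumerate}
\item[(i)] If $t\in(0,1]$, then $\|\tau_hw\|_{L^q(B_\rho)}\le c|h|^t\|w\|_{W^{t,q}(B_r)}$ for $|h|\le d$.
\item[(ii)] If $0<t'<t<2$ and $\|\tau_h^2w\|_{L^q(B_\rho)}\le L|h|^t$ for $|h|\le d$, then $\|w\|_{W^{t',q}(B_{\rho'})}\le c\big(L+\|w\|_{L^q(B_r)}\big)$.
\end{enumerate}
The constants depend on the exponents, the radii and $d$.
\end{lemma}

\subsection{Tail estimates}
For $w\in L^{p-1}_{sp}(\R^n)$, $x\in\R^n$ and $r>0$ we define
\begin{gather*}
 \bA_w(x,r):=\Big[\frac{E(w;B_r(x))}{r}\Big]^{p-1},\qquad \bF(x,r):=r^{\beta-n}|\mu|\big(\overline{B_r(x)}\big),\\
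 \bO_w(x,r):=\inf_{a\in\R^N}\fint_{B_r(x)}\Big|\frac{w-a}{r}\Big|^{p-1}\d y,\qquad
 \bD_w(x,r):=\inf_{\ell\text{ affine}}\fint_{B_r(x)}\Big|\frac{w-\ell}{r}\Big|^{p-1}\d y .
\end{gather*}
The index is dropped when $w=u$. The infima are attained, and $\bD_w\le\bO_w\le c\bA_w$. Put $\kappa:=n+p-1$ and $c_o:=2^{n+sp}$. Comparing the weights in \eqref{def:E}, we see that $\bA_w$ is continuous and that
\begin{align}
 \bA_w(y,r)&\le c_o\bA_w(x,r)&&\text{if }|x-y|\le r,\label{A1}\\
 \bA_w(y,r)&\le c_o\big(\tfrac\rho r\big)^{\kappa}\bA_w(x,\rho)&&\text{if }|x-y|\le\rho,\ r\le\rho,\label{A2}\\
 \bA_u(x,r)&\le c\,\bA_v(x,r)+c\,r^{-\kappa}\|u-v\|_*^{p-1}&&\text{if }|x|\le1,\ r\le1.\label{A3}
\end{align}
Inequality \eqref{A3} also holds with $\bD$ in place of $\bA$.

\begin{remark}[Scaling]\label{rem:scal}
Let $u$ be a SOLA and $\lambda,R>0$. Then $\lambda^{-\frac1{p-1}}R^{-1}u(x_o+R\,\cdot)$ is a SOLA for the measure $S\mapsto\lambda^{-1}R^{\beta-n}\mu(x_o+RS)$. For the rescaled pair, each of $\bA,\bO,\bD,\bF$ at $(x,r)$ equals $\lambda^{-1}$ times the original quantity at $(x_o+Rx,Rr)$.\hfill$\Box$
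\end{remark}

The first inequality below is a variant of the tail lemma of \cite{BDLM}.

\begin{lemma}\label{lem:tail}
For $w\in L^{p-1}_{sp}(\R^n)$, $x\in\R^n$ and $\rho,a>0$ we have
\begin{align}
 \sup_{r\le\rho}\bA_w(x,r)&\le c\,\bA_w(x,\rho)+c\sup_{r\le\rho}\bO_w(x,r),\label{T1}\\
 \sup_{r\le\rho}\bA_w(x,r)&\le c\,\bA_w(x,\rho)+c(a)\sum_{j\ge0}2^{aj}\bD_w(x,2^{-j}\rho).\label{T2}
\end{align}
\end{lemma}

\begin{proof}
Let $r_j:=2^{-j}\rho$ and $S:=\bA_w(x,\rho)+\sup_{r\le\rho}\bO_w(x,r)$. Let $a_j$ be optimal for $\bO_w(x,r_j)$, and $a_*$ for $\bA_w(x,\rho)$. Averaging over $B_{r_{j+1}}(x)$ gives $|a_j-a_{j+1}|\le c\,r_jS^{\frac1{p-1}}$. Likewise $|a_0-a_*|\le c\,\rho S^{\frac1{p-1}}$. Therefore
\begin{equation}\label{eq:chain}
 |a_j-a_k|\le c\,r_jS^{\frac1{p-1}}\qquad\text{for }k\ge j.
\end{equation}
We use $a_k$ as a competitor in $\bA_w(x,r_k)$, and split $\R^n$ into $B_{r_k}(x)$, the annuli $B_{r_j}(x)\setminus B_{r_{j+1}}(x)$ with $j<k$, and the complement of $B_\rho(x)$. This yields
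\[
 \bA_w(x,r_k)\le c\sum_{j=0}^k\Big(\frac{r_k}{r_j}\Big)^{\beta}S\le cS,
\]
because $\beta>0$. Intermediate radii are covered by \eqref{A2}, and \eqref{T1} follows.

Next, let $\ell_j$ be optimal for $\bD_w(x,r_j)$. Every affine map $\ell$ satisfies $|\nabla\ell|^{p-1}\le c\fint_{B_r(x)}|\ell/r|^{p-1}\d y$, by scaling and finite dimensionality. Hence
\[
 |\nabla\ell_0|^{p-1}\le c\,\bA_w(x,\rho),\qquad|\nabla\ell_{j+1}-\nabla\ell_j|^{p-1}\le c\,\bD_w(x,r_j).
\]
Summing a geometric series, we find
\[
 |\nabla\ell_j|^{p-1}\le c\,\bA_w(x,\rho)+c(a)\sup_i2^{ai}\bD_w(x,r_i).
\]
Since $\bO_w(x,r)\le c\,\bD_w(x,r_j)+c|\nabla\ell_j|^{p-1}$ for $r_{j+1}<r\le r_j$, inequality \eqref{T2} follows from \eqref{T1}.
\end{proof}

\section{Energy estimates and existence}\label{S:energy}

\subsection{Decay of super-level sets}
Let $\chi:=\frac n{n-s}$, so that $W^{s,p}\hookrightarrow L^{p\chi}$ on balls. We fix $\xi=\xi(n,p,s)\in\big(0,\min\{\frac12,p-1\}\big)$ so small that the numbers
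\[
 \gamma:=(1+\xi)(p-1),\qquad\bar\gamma:=(p-1-\xi)\chi,\qquad\theta_o:=\frac{\gamma-(p-1)}{\bar\gamma-(p-1)}
\]
satisfy $\gamma<\bar\gamma$ and $\theta_o\chi<1$. We also put $\mathsf b:=\frac{p-1-\xi}p$. In this subsection, $u$ is a weak solution in $B_1$ with
\begin{equation}\label{eq:norm}
 \|u\|_*\le1,\qquad\int_{B_1}|f|\d x\le\eps,\qquad\eps\in[0,1].
\end{equation}
We write $\ou$ and $\uu$ for the maximum and the minimum of $|u(x)|$ and $|u(y)|$. For $k\ge1$ let
\[
 G_k(t):=\Big(1-\Big(\frac kt\Big)^{\xi}\Big)_+,\qquad
 \omega_k:=\frac{G_k(\ou)}{\ou}\Big(\frac k{\max\{\uu,k\}}\Big)^{\xi},
\]
with $\omega_k=0$ where $\ou\le k$. Test functions built from $G_k$ go back to Kilpel\"ainen \& Mal\'y \cite{KiMa}. Note that
\begin{equation}\label{eq:om}
 \omega_k\ge G_k(\ou)\,k^\xi\,\ou^{-1-\xi}.
\end{equation}
Finally, we define
\[
 Y(k,r):=\int_{B_r\cap\{|u|>k\}}\Big(\frac{|u|}k\Big)^{\gamma}\d x,\qquad
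 \mathcal E(k,r):=\iint_{B_r\times B_r}\omega_k|\delta u|^p\d\nu .
\]

\begin{lemma}\label{lem:level}
Assume \eqref{eq:norm}. Then
\begin{equation}\label{L1}
 \int_{B_{3/4}}|u|^{\bar\gamma}\d x+\iint_{B_{1/2}\times B_{1/2}}\frac{|\delta u|^p}{(1+\ou)^{1+\xi}}\d\nu\le c .
\end{equation}
Moreover, for all $L\ge1$ and $k\ge1$,
\begin{equation}\label{L2}
 Y\big(k,\tfrac58\big)+k^{1-p}\mathcal E\big(k,\tfrac12\big)\le c(L)\big(\eps+k^{-L}\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: energy inequality.} Let $\Psi(z):=G_k(|z|)\frac z{|z|}$. This map is Lipschitz, and $|\Psi|\le1$. If $k\le\uu<\ou$, then the inequality $1-t^\xi\ge\xi(1-t)$ gives
\[
 \frac{G_k(\ou)-G_k(\uu)}{\ou-\uu}\ge\frac{\xi}{\ou}\Big(\frac k\uu\Big)^\xi .
\]
If $\uu<k$, the same quotient is at least $G_k(\ou)/\ou$. Thus Lemma~\ref{lem:radial}\,(ii) shows that $J(\delta u)\cdot\delta\Psi(u)\ge\xi\,\omega_k|\delta u|^p$.

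Let $\frac12\le\rho<r\le\frac78$. Choose a cut-off function $\eta\in C_c^\infty(B_{(\rho+r)/2},[0,1])$ with $\eta=1$ on $B_\rho$ and $|\nabla\eta|\le\frac c{r-\rho}$. We test \eqref{eq:weak} with $\varphi=\eta^p\Psi(u)$. Consider $x,y\in B_r$, labelled so that $\eta(x)\ge\eta(y)$. Then $\delta\varphi=\eta(x)^p\delta\Psi(u)+\delta(\eta^p)\Psi(u(y))$. By Young's inequality and \eqref{eq:om},
\begin{align*}
 J(\delta u)\cdot\delta\varphi
 &\ge\xi\eta(x)^p\omega_k|\delta u|^p-p\,\eta(x)^{p-1}|\delta\eta||\delta u|^{p-1}G_k(\ou)\\
 &\ge\tfrac\xi2\eta(x)^p\omega_k|\delta u|^p-c\,|\delta\eta|^pk^{p-1}\big(\ou/k\big)^\gamma\mathbf 1_{\{\ou>k\}} .
\end{align*}
For $x\in\operatorname{spt}\eta$ and $y\notin B_r$ we have $|x-y|\ge\frac1c(r-\rho)(1+|y|)$. For such pairs, Lemma~\ref{lem:radial}\,(i) gives $J(\delta u)\cdot\varphi(x)\ge-c|u(y)|^{p-1}\mathbf 1_{\{|u(x)|>k\}}$. Since $|\varphi|\le1$, integration yields
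\begin{equation}\label{cacc}
 \mathcal E(k,\rho)\le c\,\eps+\frac{c\,\big(k^{p-1}+\|u\|_*^{p-1}\big)}{(r-\rho)^{n+p}}\,Y(k,r).
\end{equation}
The bound on $\|u\|_*$ has not been used so far.

\emph{Step 2: Sobolev's inequality.} Let $\psi:=\big((|u|/k)^{\mathsf b}-2^{\mathsf b}\big)_+$. If $\delta\psi\ne0$, then $\ou>2k$ and $|\delta\psi|\le k^{-\mathsf b}\ou^{\mathsf b-1}|\delta u|$. By \eqref{eq:om} it follows that $|\delta\psi|^p\le c\,k^{1-p}\omega_k|\delta u|^p$. Moreover, $\int_{B_\rho}\psi^p\d x\le Y(k,r)$, and $\psi\ge\frac1c(|u|/k)^{\mathsf b}$ on $\{|u|>4k\}$. Hence \eqref{cacc} and the embedding into $L^{p\chi}$ give
\begin{equation}\label{sob}
 Y(4k,\rho)\le\int_{B_\rho\cap\{|u|>4k\}}\Big(\frac{|u|}k\Big)^{\bar\gamma}\d x\le\frac{c\,\big(\eps+Y(k,r)\big)^\chi}{(r-\rho)^{(n+p)\chi}}.
\end{equation}

\emph{Step 3: proof of \eqref{L1}.} The quantity $Z(r):=\int_{B_r}|u|^{\bar\gamma}\d x$ is finite for $r\le\frac78$. H\"older's inequality and \eqref{eq:norm} give $Y(1,r)\le cZ(r)^{\theta_o}$. Since $\theta_o\chi<1$, we infer from \eqref{sob} with $k=1$ and Young's inequality that
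\[
 Z(\rho)\le\tfrac12Z(r)+c\,(r-\rho)^{-c}.
\]
The standard iteration lemma \cite[Lemma 6.1]{Giu} yields $Z(\frac34)\le c$.

Now fix a unit vector $e$, and apply \eqref{cacc} with $k=1$, $\rho=\frac12$, $r=\frac34$ to both $u$ and $u-4e$. The two right-hand sides are bounded by $c$. Where $\ou\ge2$, the weight $\omega_1$ of $u$ is at least $\frac1c\ou^{-1-\xi}$. Where $\ou<2$, we have $2\le|u-4e|\le6$ at both points, so the weight of $u-4e$ is at least $\frac1c$. This proves \eqref{L1}.

\emph{Step 4: proof of \eqref{L2}.} By \eqref{L1} we have $Y(k,\frac34)\le ck^{-\gamma}$. We apply \eqref{sob} $i$ times, with equally spaced radii between $\frac34$ and $\frac58$. Since $\eps\le1$, this gives
\[
 Y\big(4^ik,\tfrac58\big)\le c(i)\big(\eps+k^{-\gamma\chi^i}\big).
\]
Choosing $i$ with $\gamma\chi^i\ge L$, we obtain the bound for $Y$ at levels above $4^i$. At lower levels it follows from $Y\le c$. The bound for $\mathcal E$ is then a consequence of \eqref{cacc}.
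\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\,(i)}
By homogeneity we may assume $|\mu|(\Omega)\le1$. Extend $\mu$ by zero, and let $f_j$ be its mollifications. They have the properties required in Definition~\ref{def:sol}, and $\|f_j\|_{L^1}\le1$. Let $u_j$ minimize $\frac1p\iint|\delta w|^p\d\nu-\int_\Omega f_j\cdot w\d x$ in $X_0(\Omega)$. We test its Euler--Lagrange system with $G(|u_j|)\frac{u_j}{|u_j|}$, where $G(t)=1-(1+t)^{-\xi}$. Since $G$ is concave, Lemma~\ref{lem:radial}\,(ii) gives
\[
 \iint_{\R^n\times\R^n}\frac{|\delta u_j|^p}{(1+\ou_j)^{1+\xi}}\d\nu\le c .
\]
The map $\Theta(z):=(1+|z|)^{\mathsf b-1}z$ is a homeomorphism of $\R^N$, and $p(\mathsf b-1)=-1-\xi$. By Lemma~\ref{lem:radial}\,(iii) and Poincar\'e's inequality, $\Theta(u_j)$ is bounded in $X_0(\Omega)$. Hence $u_j$ is bounded in $L^{\bar\gamma}(\R^n)$, and a subsequence converges a.e.\ to some $u$. As $\bar\gamma>p-1$, we have $\|u_j-u\|_*\to0$. Thus $u$ is a SOLA that vanishes outside $\Omega$.

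Now let $u$ be any SOLA, and let $\varphi\in C_c^\infty(\Omega,\R^N)$. By a partition of unity and scaling, we may assume that $\operatorname{spt}\varphi\subset B_{1/4}$, that $B_1\Subset\Omega$, and that the maps $u_j$ satisfy \eqref{eq:norm} with $\eps=1$. We may also assume that $u_j\to u$ a.e. On $B_{1/2}\times B_{1/2}$, the measure $|x-y|^p\,\mathrm d\nu$ is finite, and its marginals have bounded densities. For measurable $S\subset B_{1/2}\times B_{1/2}$, H\"older's inequality and \eqref{L1} therefore give
\begin{align*}
 \iint_S|\delta u_j|^{p-1}|\delta\varphi|\d\nu
 &\le c(\varphi)\bigg[\iint_S(1+\ou_j)^\gamma|x-y|^p\d\nu\bigg]^{\frac1p}\\
 &\le c(\varphi)\bigg[\iint_S|x-y|^p\d\nu\bigg]^{\frac1p(1-\frac\gamma{\bar\gamma})}.
\end{align*}
By Vitali's theorem, $J(\delta u_j)\cdot\delta\varphi$ converges to $J(\delta u)\cdot\delta\varphi$ in $L^1(B_{1/2}\times B_{1/2},\nu)$. On the remaining pairs, the convergence follows from $\|u_j-u\|_*\to0$. Hence $\iint J(\delta u)\cdot\delta\varphi\d\nu=\int\varphi\cdot\mathrm d\mu$, and the integral converges absolutely.\qed

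\section{The homogeneous system}\label{S:hom}

For $m\ge2$ and $q=p+m-2$ we put
\[
 \alpha_m:=\frac{sp-p+2}{q}\quad\text{if }p\ge2,\qquad\alpha_m:=\frac{sp}m\quad\text{if }p<2.
\]
Then $\alpha_m\in(0,1)$. We abbreviate $\alpha:=\frac12\alpha_2$.

\begin{proposition}\label{prop:hom}
Let $v$ be a weak solution in $B_1$ with $f=0$ and $\|v\|_*\le1$. Then, for every $\bar q\in[p,q_*)$,
\[
 \|\nabla v\|_{L^{\bar q}(B_{1/4})}+[\nabla v]_{W^{\alpha,p}(B_{1/4})}\le c(\bar q).
\]
\end{proposition}

We use the boundedness result of \cite[Theorem 1.2 and Remark 1.3]{BDNS}. It states that, for balls $B_{2r}(x)\Subset B_1$,
\[
 \sup_{B_r(x)}|v|\le c\bigg[\fint_{B_{2r}(x)}|v|^p\d y\bigg]^{\frac1p}+c\bigg[r^{sp}\int_{\R^n\setminus B_r(x)}\frac{|v|^{p-1}}{|y-x|^{n+sp}}\d y\bigg]^{\frac1{p-1}}.
\]
By \eqref{L2} with $\eps=0$ and $L=p+1$, we have $\|v\|_{L^p(B_{5/8})}\le c$. Together with \eqref{L1}, this gives
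\begin{equation}\label{eq:sup}
 \|v\|_{L^\infty(B_{1/2})}+[v]_{W^{s,p}(B_{1/2})}\le c .
\end{equation}

\begin{lemma}\label{lem:step}
Let $v$ be as in Proposition~\ref{prop:hom}. Let $m\in[2,m_*)$, $q=p+m-2$, $t\in[s,1]$ and $\frac14\le\rho<r\le\frac12$. If $\|v\|_{W^{t,q}(B_r)}\le L$, then
\[
 \|v\|_{W^{t',q}(B_\rho)}\le c(m,t,t',\rho,r,L)\qquad\text{for all }t'\in(0,t+\alpha_m).
\]
\end{lemma}

\begin{proof}
Put $d:=\frac15(r-\rho)$, $\rho_i:=\rho+id$ and $B:=B_{\rho_4}$. Choose $\eta\in C_c^\infty(B_{\rho_3},[0,1])$ with $\eta=1$ on $B_{\rho_2}$. For $|h|\le\frac d4$, let $v_h:=v(\cdot+h)$ and $D:=v_h-v$. We abbreviate
\[
 Z:=|\delta v_h|+|\delta v|,\qquad S:=|D(x)|+|D(y)|,\qquad X:=|\delta D|\le\min\{Z,S\}.
\]
For any $t_1\in(0,t)$, the assumption and Lemma~\ref{lem:fd}\,(i) give
\begin{equation}\label{eq:ZD}
 \|D\|_{L^q(B)}\le c|h|^t,\qquad\iint_{B\times B}\frac{Z^q}{|x-y|^{n+t_1q}}\d x\d y\le c(t_1).
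\end{equation}
We subtract the systems for $v_h$ and $v$, and test with $\varphi=\eta^2J_m(D)$. This is admissible by \eqref{eq:sup}.

\emph{Step 1: the nonlocal part.} Let $\mathsf K(z):=|z|^{-n-sp}$ and $x\in\operatorname{spt}\eta$. By a change of variables,
\begin{align*}
 \int_{B^c}&\big(J(\delta v_h)-J(\delta v)\big)\mathsf K(x-y)\d y\\
 &=\int_{B^c}\big[J(v_h(x)-v(y))-J(v(x)-v(y))\big]\mathsf K(x-y)\d y\\
 &\quad+\int_{\R^n}J(v_h(x)-v(y))\big[\mathsf K(x+h-y)\mathbf 1_{(B+h)^c}(y)-\mathsf K(x-y)\mathbf 1_{B^c}(y)\big]\d y .
\end{align*}
By monotonicity, the first integral on the right has a non-negative scalar product with $\varphi(x)$.

The second integral is bounded by $c|h|$. Indeed, outside $B\cup(B+h)$ the bracket is at most $c|h|(1+|y|)^{-n-sp}$ in modulus. The symmetric difference of the two balls has measure at most $c|h|$, and $v$ is bounded there.

Since $m-1\le q$, the pairs outside $B\times B$ thus contribute at least
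\[
 -c|h|\int_B|D|^{m-1}\d x\ge-c|h|^{tm}.
\]

\emph{Step 2: the local part.} Let $x,y\in B$ with $\eta(x)\ge\eta(y)$. Then $\delta\varphi=\eta(x)^2\delta J_m(D)+\delta(\eta^2)J_m(D(y))$. Since $\delta v_h-\delta v=\delta D$, Lemma~\ref{lem:angle} applies and gives
\[
 \big(J(\delta v_h)-J(\delta v)\big)\cdot\delta\varphi\ge\tfrac1c\eta(x)^2Z^{p-2}S^{m-2}X^2-c\,\eta(x)|\delta\eta|Z^{p-2}XS^{m-1}.
\]
If $\eta(x)X\ge2c^2S|\delta\eta|$, the last term is absorbed by half of the first. Otherwise it is bounded by a constant times
\[
 \mathcal R:=Z^{p-2}S^m|x-y|^2\quad\text{if }p\ge2,\qquad\mathcal R:=S^q|x-y|^p\quad\text{if }p<2.
\]
For $p<2$ we have used here that $Z^{p-2}X\le X^{p-1}$. Combining this with Step 1, we arrive at
\[
 \mathbf I:=\iint_{B_{\rho_2}\times B_{\rho_2}}Z^{p-2}S^{m-2}X^2\d\nu\le c|h|^{tm}+c\iint_{B\times B}\mathcal R\d\nu .
\]

\emph{Step 3: the case $p\ge2$.} Since $t\ge s$, we can choose $t_1<t$ with $2-sp+t_1(p-2)>0$. We apply H\"older's inequality for the measure $|x-y|^{-n}\,\mathrm dx\,\mathrm dy$, with exponents $\frac q{p-2}$ and $\frac qm$. In view of \eqref{eq:ZD}, this gives $\mathbf I\le c|h|^{tm}$.

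On the other hand, $\mathbf I\ge[D]^q_{W^{sp/q,q}(B_{\rho_2})}$. Lemma~\ref{lem:fd}\,(i), applied to $D$, therefore yields
\[
 \|\tau_h^2v\|_{L^q(B_{\rho_1})}\le c|h|^{\frac{sp+tm}q}\le c|h|^{t+\alpha_m}.
\]

\emph{Step 4: the case $p<2$.} Now $q<m$, and \eqref{eq:ZD} gives $\mathbf I\le c|h|^{tq}$. For $t_1<t$ let $t_2:=\frac{sp+t_1(2-p)}m\in(0,1)$. We have
\[
 \frac{X^q}{|x-y|^{t_2q}}=\Big[\frac{Z^{p-2}X^m}{|x-y|^{sp}}\Big]^{\frac qm}\Big[\frac{Z^q}{|x-y|^{t_1q}}\Big]^{\frac{2-p}m}.
\]
H\"older's inequality, $X\le S$ and \eqref{eq:ZD} show that $[D]^q_{W^{t_2,q}(B_{\rho_2})}\le c\,\mathbf I^{q/m}$. Hence
\[
 \|\tau_h^2v\|_{L^q(B_{\rho_1})}\le c|h|^{t_2+\frac{tq}m},
\]
and the exponent tends to $t+\alpha_m$ as $t_1\uparrow t$.

In both cases, the claim follows from Lemma~\ref{lem:fd}\,(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hom}]
We apply Lemma~\ref{lem:step} finitely many times, on radii decreasing from $\frac12$ to $\frac14$. First take $m=2$ and start from \eqref{eq:sup} with $t=s$. Finitely many steps lead to $t=1$, and one more step gives the bound in $W^{1+\alpha,p}$.

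Next, suppose that $v$ is bounded in $W^{1,q}$, where $q=p+m-2$ and $2\le m<m_*$. Note that $\min\{1,\frac12sp^2\}\le q\alpha_m<2\le n$. The lemma with $t=1$ and Sobolev's embedding bound $v$ in $W^{1,\tilde q}$, on a smaller ball, for all
\[
 \tilde q<\frac{nq}{n-q\alpha_m}.
\]
The exponent thus grows by a fixed factor, and every $m<m_*$ is reached after finitely many steps. Finally, the right-hand side above tends to $q_*$ as $m\uparrow m_*$.
\end{proof}

\section{Comparison estimates}\label{S:comp}

Throughout this section, $u$ is a SOLA to \eqref{eq:sys} with
\begin{equation}\label{eq:hyp}
 B_1\Subset\Omega,\qquad\bA(0,1)\le1,\qquad\bF(0,1)=|\mu|(\overline{B_1})\le\eps,\qquad\eps\in(0,1].
\end{equation}
Subtracting a constant, we may assume that $\|u\|_*\le1$. We put $\bar p:=\max\{p,2\}$ and $\vartheta:=\frac{p-1}{2p\bar p}$.

\begin{proposition}[Zero-order comparison]\label{prop:zero}
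There is a weak solution $v$ of the homogeneous system in $B_{1/4}$ such that
\[
 \|u-v\|_*^{p-1}\le c\,\eps^{\vartheta}.
\]
\end{proposition}

\begin{proof}
For large $j$, the approximations in Definition~\ref{def:sol} satisfy $\|u_j-u\|^{p-1}_*\le\eps$ and $\int_{B_1}|f_j|\d x\le2\eps$. After division by a constant, it therefore suffices to consider a weak solution $u$ satisfying \eqref{eq:norm}. Let
\[
 K:=\eps^{-\frac1{2p\bar p}}.
\]
We may assume that $K\ge K_o$ for a large constant $K_o(n,N,p,s)\ge2$, since otherwise $v=0$ has the required property. Write $B:=B_{1/2}$, $B':=B_{1/4}$ and $\omega:=\omega_{K/2}$. By \eqref{L2} with $L=2p\bar p$,
\begin{equation}\label{eq:small}
 \int_{B\cap\{|u|>K\}}|u|^{p-1}\d x+\iint_{B\times B}\omega|\delta u|^p\d\nu\le c\,K^{p-1}\eps .
\end{equation}

\emph{Step 1: construction of $v$.} Let $\tilde u:=\min\{1,2K/|u|\}\,u$ in $B$, and $\tilde u:=u$ outside $B$. Lemma~\ref{lem:radial}\,(iii) gives $|\delta\tilde u|\le cK(1+\ou)^{-1}|\delta u|$ on $B\times B$. Since $1+\xi\le p$, we infer from \eqref{L1} that $[\tilde u]_{W^{s,p}(B)}\le cK$.

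The functional $z\mapsto\iint(|\delta\tilde u+\delta z|^p-|\delta\tilde u|^p)\d\nu$ is finite, continuous, convex and coercive on $X_0(B')$. Let $z$ be a minimizer and $v:=\tilde u+z$. Then
\begin{equation}\label{eq:v}
 \iint_{\R^n\times\R^n}J(\delta v)\cdot\delta\varphi\d\nu=0\qquad\text{for all }\varphi\in X_0(B').
\end{equation}

We claim that
\begin{equation}\label{eq:vbd}
 \|v\|_{L^\infty(B)}\le4K,\qquad[v]_{W^{s,p}(B)}\le cK .
\end{equation}
Since $|v|\le2K$ in $B\setminus B'$, we may test \eqref{eq:v} with $\varphi=(|v|-4K)_+\frac v{|v|}\mathbf 1_{B'}$. By Lemma~\ref{lem:radial}\,(ii), the integrand is non-negative on $B\times B$. For $x\in B'$, Lemma~\ref{lem:radial}\,(i) bounds it from below by $\frac1cK^{p-1}|\varphi(x)|$ if $y\in B\setminus B'$, and by $-c|u(y)|^{p-1}|\varphi(x)|$ if $y\notin B$. Hence
\[
 \big(\tfrac1cK^{p-1}-c\big)\int_{B'}|\varphi|\d x\le0 .
\]
For large $K_o$ this forces $\varphi=0$, which is the first bound in \eqref{eq:vbd}. In particular $|z|\le6K$. Testing \eqref{eq:v} with $z$ now gives
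\[
 [v]^p_{W^{s,p}(B)}\le[v]_{W^{s,p}(B)}^{p-1}[\tilde u]_{W^{s,p}(B)}+cK^p,
\]
and the second bound follows.

\emph{Step 2: a cut-off in the target.} Let
\[
 H:=\min\big\{1,(2-|u|/K)_+\big\},\qquad\varphi:=H(u-v).
\]
Since $u=\tilde u$ wherever $H>0$, we have $\varphi=-Hz$. Thus $\varphi\in X_0(B')$ and $|\varphi|\le6K$. Subtracting \eqref{eq:v} from \eqref{eq:weak}, we obtain
\begin{equation}\label{eq:diff}
 \iint_{\R^n\times\R^n}\big(J(\delta u)-J(\delta v)\big)\cdot\delta\varphi\d\nu\le6K\eps .
\end{equation}
If $x\in B'$ and $y\notin B$, then $\delta\varphi=H(x)(\delta u-\delta v)$, so the integrand is non-negative.

Now let $x,y\in B$, labelled so that $|u(x)|\ge|u(y)|$. Then $\delta\varphi=-H(x)\delta z-z(y)\delta H$. If $H(x)>0$, then $u=\tilde u$ at both points, and hence $-\delta z=\delta u-\delta v$. Consequently,
\begin{equation}\label{eq:pt}
 \big(J(\delta u)-J(\delta v)\big)\cdot\delta\varphi\ge\mathcal M-6K|\delta H|\big(|\delta u|^{p-1}+|\delta v|^{p-1}\big),
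\end{equation}
where
\[
 \mathcal M:=\min\{H(x),H(y)\}\big(J(\delta u)-J(\delta v)\big)\cdot(\delta u-\delta v)\ge0 .
\]

Suppose that $\delta H\ne0$. Then $\ou>K$ and $\uu<2K$, so that $\omega\ge\frac1{c\,\ou}$. Moreover,
\[
 |\delta H|\le\min\Big\{1,\frac{|\delta u|}K\Big\}\le\frac{4|\delta u|}{\ou}.
\]
The last inequality is clear if $\ou\le4K$, and otherwise it follows from $|\delta u|\ge\frac12\ou$. Therefore
\[
 |\delta H||\delta u|^{p-1}\le c\,\omega|\delta u|^p,\qquad|\delta H|^p\le c\,K^{1-p}\omega|\delta u|^p .
\]
By \eqref{eq:small}, the second inequality gives $[H]_{W^{s,p}(B)}\le c\,\eps^{1/p}$. We integrate \eqref{eq:pt}, and use \eqref{eq:diff}, \eqref{eq:small}, H\"older's inequality and \eqref{eq:vbd}. This results in
\begin{equation}\label{eq:M}
 \iint_{B\times B}\mathcal M\d\nu\le6K\eps+cK^p\eps+cK\eps^{\frac1p}[v]^{p-1}_{W^{s,p}(B)}\le cK^p\eps^{\frac1p}.
\end{equation}

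\emph{Step 3: conclusion.} Since $\|u\|_*\le1$, the set $\Sigma:=(B\setminus B')\cap\{|u|\le K\}$ has measure at least $\frac12|B\setminus B'|$ if $K_o$ is large. Let $x\in B'$ with $|u(x)|\le K$, and let $y\in\Sigma$. Then $H(x)=H(y)=1$, $\delta u-\delta v=u(x)-v(x)$, and $|\delta u|+|\delta v|\le7K$. Lemma~\ref{lem:angle} with $m=2$ gives
\[
 \mathcal M\ge\tfrac1cK^{p-\bar p}|u(x)-v(x)|^{\bar p}.
\]
We keep only these pairs in \eqref{eq:M}. Since $|x-y|\le1$, we obtain
\[
 \int_{B'\cap\{|u|\le K\}}|u-v|^{\bar p}\d x\le cK^{\bar p}\eps^{\frac1p}=cK^{-\bar p}.
\]
On $B\cap\{|u|>K\}$ we have $|u-v|\le5|u|$, so \eqref{eq:small} applies there. Everywhere else $u=v$. Altogether,
\[
 \|u-v\|_*^{p-1}\le cK^{1-p}+cK^{p-1}\eps\le cK^{1-p}=c\,\eps^\vartheta.\qedhere
\]
\end{proof}

In the next lemma we transfer the regularity of $v$ to $u$, on scales that are not too small compared with $\eps$. Let $\alpha_o:=(p-1)\alpha$.

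\begin{lemma}\label{lem:transfer}
Let $\bar q\in[p,q_*)$ and $\bar Q:=\frac{\bar q}{p-1}$. There is $g\ge0$ with $\|g\|_{L^{\bar Q}(B_{1/32})}\le c(\bar q)$ such that, for all $r\in(0,\frac1{32}]$,
\begin{align}
 \bA(x,r)&\le g(x)+c\,r^{-\kappa}\eps^\vartheta\qquad\text{for }x\in B_{1/32},\label{C1}\\
 \int_{B_{1/32}}\bD(x,r)\d x&\le c\,r^{\alpha_o}+c\,r^{-\kappa}\eps^\vartheta.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
The map $v$ from Proposition~\ref{prop:zero} satisfies $\|v\|_*\le c$. After scaling, Proposition~\ref{prop:hom} bounds $\|\nabla v\|_{L^{\bar q}(B_{1/16})}$ and $[\nabla v]_{W^{\alpha,p}(B_{1/16})}$.

Let $t:=\max\{1,p-1\}<\bar q$, and let $M$ be the Hardy--Littlewood maximal operator. By Poincar\'e's inequality, \eqref{T1} and \eqref{A2}, we have for $x\in B_{1/32}$
\[
 \sup_{r\le1/32}\bA_v(x,r)\le c+c\,M\big(|\nabla v|^t\mathbf 1_{B_{1/16}}\big)(x)^{\frac{p-1}t}.
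\]
The right-hand side is bounded in $L^{\bar Q}(B_{1/32})$. Thus \eqref{C1} follows from \eqref{A3}.

Next, the classical and the fractional Poincar\'e inequalities give
\[
 \bD_v(x,r)^{\frac p{p-1}}\le c\fint_{B_r(x)}\big|\nabla v-(\nabla v)_{B_r(x)}\big|^p\d y\le c\,r^{\alpha p-n}[\nabla v]^p_{W^{\alpha,p}(B_r(x))}.
\]
By Fubini's theorem, the integral of the right-hand side over $x\in B_{1/32}$ is at most $c\,r^{\alpha p}$. H\"older's inequality and \eqref{A3} for $\bD$ yield \eqref{C2}.
\end{proof}

Since $\bF$ decays on average like $r^\beta$, the power rate in $\eps$ produces differentiability beyond order one.

\begin{proposition}[Higher differentiability]\label{prop:diff}
There is $\alpha_1=\alpha_1(n,p,s)>0$ such that, under \eqref{eq:hyp},
\[
 \int_{B_{1/2}}\bD(x,r)\d x\le c\,r^{\alpha_1}\qquad\text{for all }r\in(0,1].
\]
\end{proposition}

\begin{proof}
Let $\kappa_1:=(\kappa+\alpha_o)/\vartheta$, $\theta\in(0,\frac1{32}]$, $\rho\in(0,\frac18]$ and $z\in B_{1/2+\rho}$. We rescale $B_\rho(z)$ to $B_1$ by Remark~\ref{rem:scal}, with
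\[
 \lambda:=\bA(z,\rho)+\theta^{-\kappa_1}\bF(z,\rho).
\]
We may assume $\lambda>0$, since otherwise $u$ is constant. The rescaled map satisfies \eqref{eq:hyp} with $\theta^{\kappa_1}$ in place of $\eps$. Lemma~\ref{lem:transfer} with $\bar q=p$ and $r=\theta$ therefore gives
\[
 \fint_{B_{\rho/32}(z)}\big[\bA(x,\theta\rho)+\theta^{-\alpha_o}\bD(x,\theta\rho)\big]\d x\le c\big[\bA(z,\rho)+\theta^{-\kappa_1}\bF(z,\rho)\big].
\]
Put $I(\rho):=\int_{B_{1/2+\rho}}\bA(z,\rho)\d z$, and integrate the last inequality over $z\in B_{1/2+\rho}$. For $x\in B_{1/2+\theta\rho}$ we have $B_{\rho/32}(x)\subset B_{1/2+\rho}$. Moreover, $\int_{B_{1/2+\rho}}\bF(z,\rho)\d z\le c\,\rho^\beta|\mu|(B_1)\le c\,\rho^\beta$. Fubini's theorem yields
\begin{equation}\label{eq:rec}
 I(\theta\rho)+\theta^{-\alpha_o}\int_{B_{1/2}}\bD(x,\theta\rho)\d x\le c_1\big[I(\rho)+\theta^{-\kappa_1}\rho^\beta\big],
\end{equation}
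where $c_1\ge1$ is independent of $\theta$ and $\rho$.

We use \eqref{eq:rec} twice. First, keep $\theta$ fixed. Then
\[
 I(\theta\rho)+\theta^{-\kappa_1}\le2c_1\big[I(\rho)+\theta^{-\kappa_1}\big],
\]
and $I\le c(\theta)$ on $[\frac\theta8,\frac18]$ by \eqref{A2}. Iteration gives $I(\rho)\le c(\theta)\rho^{-\log(2c_1)/|\log\theta|}$. Let $a:=\beta/\kappa_1$. Choosing $\theta$ small enough, we obtain
\[
 I(\rho)\le c\,\rho^{-a\alpha_o/2}\qquad\text{for all }\rho\in(0,\tfrac18].
\]

Second, take $\theta=\rho^a$ in \eqref{eq:rec}, which is admissible for small $\rho$. Then $\theta^{-\kappa_1}\rho^\beta=1$, and hence
\[
 \int_{B_{1/2}}\bD(x,\rho^{1+a})\d x\le c\,\rho^{a\alpha_o/2}.
\]
This proves the claim for small $r$, with $\alpha_1=\frac{a\alpha_o}{2(1+a)}$. For the remaining radii it follows from $\bD\le c\bA$ and \eqref{A2}.
\end{proof}

We can now interpolate. The zero-order comparison controls the scales above a power of $\eps$, and higher differentiability controls those below.

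\begin{proposition}[Comparison at the gradient level]\label{prop:grad}
Let $\bar q\in[p,q_*)$, $\bar Q:=\frac{\bar q}{p-1}$ and $\vartheta_1:=\alpha_1\vartheta/\kappa$. Under \eqref{eq:hyp} we have, for every $\Lambda\ge1$,
\[
 \Big|\Big\{x\in B_{1/32}:\sup_{r\le1/32}\bA(x,r)>\Lambda\Big\}\Big|\le c(\bar q)\big(\Lambda^{-\bar Q}+\eps^{\vartheta_1}\big).
\]
\end{proposition}

\begin{proof}
Let $r_o:=\frac1{32}\eps^{\vartheta/\kappa}$ and $x\in B_{1/32}$. For $r\in[r_o,\frac1{32}]$, estimate \eqref{C1} gives $\bA(x,r)\le g(x)+c$. For $r\le r_o$ we use \eqref{T2} with $\rho=r_o$ and $a=\frac12\alpha_1$. Together, these yield
\[
 \sup_{r\le1/32}\bA(x,r)\le c\big(g(x)+1\big)+c\,h(x),\qquad h(x):=\sum_{j\ge0}2^{j\alpha_1/2}\bD(x,2^{-j}r_o).
\]
By Proposition~\ref{prop:diff},
\[
 \int_{B_{1/32}}h\d x\le c\,r_o^{\alpha_1}\le c\,\eps^{\vartheta_1}.
\]
It remains to apply Chebyshev's inequality to $g+1$ in $L^{\bar Q}$ and to $h$ in $L^1$.
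\end{proof}

\section{Proof of the gradient estimates}\label{S:proof}

We begin with Theorem~\ref{thm:CZ}. By Remark~\ref{rem:scal}, we may assume that $R=1$ and $x_o=0$. Fix $\bar q$ with $\max\{p,q\}<\bar q<q_*$, and put $Q:=\frac q{p-1}$ and $\bar Q:=\frac{\bar q}{p-1}$. We abbreviate
\[
 \bN(x):=\sup_{0<r\le2}\bA(x,r),\qquad\mathbf M:=M_{\beta,B_2}\mu .
\]
We may assume that $\bA(0,2)>0$, since otherwise $u$ is constant. Let $\Lambda\ge\max\{2^\kappa,2c_o^2\}$ and $\eps\in(0,1]$ be parameters to be chosen later. For $k\ge0$ we define
\[
 \lambda_k:=1280^{\kappa}\Lambda^k\bA(0,2),\qquad\rho_k:=1+2^{-k-1},
\]
and
\[
 d_k:=\big|B_{\rho_k}\cap\{\bN>\lambda_k\}\big|,\qquad e_k:=\big|B_2\cap\{\mathbf M>\eps\lambda_k\}\big| .
\]

\subsection{Stopping time argument}
Fix $k\ge0$, and let $x$ be a point of
\[
 U_k:=B_{\rho_{k+1}}\cap\{\bN>\lambda_{k+1}\}\cap\{\mathbf M\le\eps\lambda_k\}.
\]
The set of radii $r\in(0,2]$ with $\bA(x,r)\ge2c_o\lambda_k$ is non-empty. By continuity, it has a largest element $r_x$. From \eqref{A2} we obtain $\lambda_k\le(2/r_x)^\kappa\bA(0,2)$. Since $\Lambda\ge2^\kappa$, it follows that
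\[
 160\,r_x\le2^{-k-2}=\rho_k-\rho_{k+1}.
\]
In particular, $B_{160r_x}(x)\Subset B_2$. By the choice of $r_x$ and by \eqref{A1},
\begin{gather}
 \bA(x,r)<2c_o\lambda_k\qquad\text{for }r\in(r_x,2],\label{S1}\\
 B_{r_x}(x)\subset B_{\rho_k}\cap\{\bN>\lambda_k\}.\label{S2}
\end{gather}

\subsection{Covering and comparison}
Vitali's covering theorem provides countably many points $x_i\in U_k$, with radii $r_i:=r_{x_i}$, such that the balls $B_{r_i}(x_i)$ are pairwise disjoint and the balls $B_{5r_i}(x_i)$ cover $U_k$.

Let $y\in B_{5r_i}(x_i)$ and $r\in[5r_i,2]$. Then \eqref{A1} and \eqref{S1} give $\bA(y,r)\le2c_o^2\lambda_k\le\lambda_{k+1}$. Consequently,
\[
 \sup_{r\le5r_i}\bA(y,r)>\Lambda\lambda_k\qquad\text{for all }y\in U_k\cap B_{5r_i}(x_i).
\]
On the other hand, \eqref{S1} and the definition of $U_k$ show that
\[
 \bA(x_i,160r_i)\le2c_o\lambda_k,\qquad\bF(x_i,160r_i)\le\eps\lambda_k.
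\]
We rescale $B_{160r_i}(x_i)$ to $B_1$ with $\lambda=2c_o\lambda_k$, so that \eqref{eq:hyp} holds. Proposition~\ref{prop:grad}, applied at the level $\Lambda/(2c_o)$, gives
\[
 \big|U_k\cap B_{5r_i}(x_i)\big|\le c_*\big(\Lambda^{-\bar Q}+\eps^{\vartheta_1}\big)\big|B_{r_i}(x_i)\big|,
\]
where $c_*=c_*(n,N,p,s,\bar q)$. Summing over $i$ and using \eqref{S2}, we arrive at
\begin{equation}\label{eq:lev}
 d_{k+1}\le c_*\big(\Lambda^{-\bar Q}+\eps^{\vartheta_1}\big)d_k+e_k .
\end{equation}

\subsection{Summation over the levels}
Since $\bar Q>Q$, we can first choose $\Lambda$ large and then $\eps$ small so that
\[
 c_*\big(\Lambda^{-\bar Q}+\eps^{\vartheta_1}\big)\le(2\Lambda)^{-Q}.
\]
Iterating \eqref{eq:lev}, we obtain
\[
 \lambda_k^Qd_k\le2^{-kQ}\lambda_0^Q|B_2|+\Lambda^Q\sum_{j=0}^{k-1}2^{-(k-1-j)Q}\lambda_j^Qe_j .
\]
Convolution with a decaying geometric sequence is bounded on $\ell^t$ for every $t\in(0,\infty]$. We take $t=\tau/q$, and recall that $B_1\subset B_{\rho_k}$ and that the levels $\lambda_k$ form a geometric sequence. This gives
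\begin{equation}\label{eq:final}
 \big\|\bN^{\frac1{p-1}}\big\|_{L^{q,\tau}(B_1)}\le c\,E(u;B_2)+c\,\big\|\mathbf M^{\frac1{p-1}}\big\|_{L^{q,\tau}(B_2)}.
\end{equation}

\subsection{Conclusion}
Up to a constant, $\mathbf M$ is dominated by the Riesz potential of order $\beta$ of the restriction of $|\mu|$ to $B_2$. Hence, by \cite[Chapter V, \S~1]{Stein},
\begin{equation}\label{eq:HLS}
 \|\mathbf M\|_{L^{\frac n{n-\beta},\infty}(\R^n)}\le c\,|\mu|(B_2),\qquad
 \|\mathbf M\|_{L^{\frac{nr}{n-r\beta}}(\R^n)}\le c(r)\|f\|_{L^r(B_2)},
\end{equation}
where the second inequality holds for $\mu=f$ and $1<r<\frac n\beta$.

Next we check that $q_1<q_*$. If $p>2$, this follows from $\sigma=\beta+1$ and $m_*>2$. If $p<2$, then $p\beta<sp<n$, so that $q_1<p<q_*$. Thus \eqref{eq:final} applies with $(q,\tau)=(q_1,\infty)$. In particular, $\bN<\infty$ a.e.\ in $B_1$.

Almost every $x$ satisfies $\fint_{B_r(x)}|u-u(x)|^{p-1}\d y\to0$ as $r\downarrow0$. Let $x,y\in B_1$ be two such points, and let $\rho:=|x-y|$. Denote by $a_x$ and $a_y$ optimal constants for $\bO(x,\rho)$ and $\bO(y,\rho)$. Letting $k\to\infty$ in \eqref{eq:chain} gives $|u(x)-a_x|\le c\,\rho\,\bN(x)^{\frac1{p-1}}$, and likewise at $y$. To estimate $|a_x-a_y|$, we average over $B_\rho(x)\cap B_\rho(y)$. This results in
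\begin{equation}\label{eq:haj}
 |u(x)-u(y)|\le c\,|x-y|\Big(\bN(x)^{\frac1{p-1}}+\bN(y)^{\frac1{p-1}}\Big).
\end{equation}
Up to a null set, $u$ is therefore Lipschitz on each set $B_1\cap\{\bN\le\lambda\}$, with constant $c\lambda^{\frac1{p-1}}$. By Lipschitz extension and Rademacher's theorem, $u$ is approximately differentiable a.e.\ in $B_1$, and $|\nabla u|\le c\,\bN^{\frac1{p-1}}$. The estimate of Theorem~\ref{thm:CZ} now follows from \eqref{eq:final}.

If $q>1$ and the right-hand side is finite, then $\bN^{\frac1{p-1}}\in L^t(B_1)$ for $1<t<q$. By Haj\l asz's theorem \cite{Haj}, inequality \eqref{eq:haj} with such a majorant implies $u\in W^{1,t}(B_1)$. This completes the proof of Theorem~\ref{thm:CZ}.

Theorem~\ref{thm:main}\,(ii) and Corollary~\ref{cor:Lr} follow by inserting \eqref{eq:HLS} and scaling back.\qed

\begin{remark}[Optimality]\label{rem:opt}
Let $q_1\ge1$. If a SOLA belongs to $W^{1,q_1}_{\loc}(\Omega)$, then $\mu$ has no atoms. In particular, this regularity fails for a Dirac mass.

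To see this, test the system with $\varphi_\rho:=\varphi(\frac{\cdot-x_o}\rho)$, where $\varphi\in C_c^\infty(B_1,\R^N)$. Let $\rho<d$ and $B_{2d}(x_o)\Subset\Omega$. The pairs with $|x-y|\ge d$ contribute $o(1)$ as $\rho\downarrow0$. For the other pairs we use H\"older's inequality with exponents $\frac n{n-\beta}$ and $\frac n\beta$, together with $\|\tau_z\varphi_\rho\|_{L^{n/\beta}}\le c\,\rho^\beta\min\{1,|z|/\rho\}$. Their contribution is at most
\[
 c\,\|\nabla u\|^{p-1}_{L^{q_1}(B_{2d}(x_o))}\int_{\R^n}\frac{\rho^\beta\min\{1,|z|/\rho\}}{|z|^{n+\beta}}\d z\le c\,\|\nabla u\|^{p-1}_{L^{q_1}(B_{2d}(x_o))}.
\]
Letting first $\rho\downarrow0$ and then $d\downarrow0$, we find $\varphi(0)\cdot\mu(\{x_o\})=0$.\hfill$\Box$
\end{remark}

\end{document}
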